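\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{thmA}{Theorem A (quantitative zero-row vanishing)}
\newtheorem*{thmB}{Theorem B (optimal error in the tall case)}
\newtheorem*{thmC}{Theorem C (rank versus nonnegative rank)}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\clip}{clip}
\DeclareMathOperator{\Ch}{Ch}
\newcommand{\eps}{\varepsilon}
\newcommand{\beps}{\bar\varepsilon}
\newcommand{\E}{\mathbb E}
\newcommand{\ind}{\mathbf 1}
\title{Optimal Approximate Data Processing\\for Finite-Sample Dependence Measures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
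Let \(X\) have \(n\) states and \(Y\) have \(m<n\) states. Kong recently proved that if the mean of a finite-sample statistic vanishes at independence and never increases when \(X\) is processed, then it is identically zero. Her paper leaves open how closely the data processing inequality (DPI) can be approached. We determine the optimal rate.

Consider statistics of \(\ell\) samples, bounded by \(B\), whose mean is zero at independence and at least one somewhere. Put \(L=\min\{\ell,\log(B\ell)\}\). The smallest possible worst-case violation of DPI has order
\[
 \frac{n}{\ell L}\quad\text{if }n\ge m+2,
 \qquad\qquad
 \frac{1}{\ell L\log\ell}\quad\text{if }n=m+1 .
\]
This holds whenever \(B\) and \(\ell/n^2\) exceed a constant, including \(B=\infty\), and all constants depend only on \(m\). The lower bounds apply to every statistic. The extra logarithm for \(n=m+1\) comes from a multiplicative form of DPI.

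For arbitrary alphabet sizes, we show that nonnegative rank governs the cost of detecting a given rank-deficient distribution. The violation must be inverse polynomial in \(\ell\) if the nonnegative rank is below \(n\). Otherwise its optimal value is \(e^{-\Theta(\ell)}\). As an application, we find the number of tasks needed for \(\eps\)-truthful peer prediction with unequal alphabets, up to constant factors, as \(\eps\to0\).
\end{abstract}

\section{Introduction}\label{sec:intro}

How nearly can the mean of a finite-sample statistic obey the data processing inequality, if it has to respond to dependence at all? We answer this question for the alphabet sizes at which exact obedience is impossible.

Describe a pair \((X,Y)\) by its \(n\times m\) matrix \(U\) of joint probabilities. Passing \(X\) through a channel on the same alphabet replaces \(U\) by \(TU\), with \(T\) column-stochastic. A functional \(F\) satisfies DPI if \(F(TU)\le F(U)\) always holds. It is \emph{independence-zero} if it vanishes on product distributions. The mean of a statistic of \(\ell\) i.i.d.\ samples is a polynomial in \(U\) of degree at most \(\ell\).

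Kong~\cite{Kong26} proved that an independence-zero functional that satisfies DPI and is \(C^1\) up to the boundary vanishes on all matrices with a zero row. In the \emph{tall case} \(n>m\), it therefore vanishes everywhere. For \(n\le m\), she showed that a polynomial with these properties lies in the square of the ideal of maximal minors, so it vanishes whenever \(\rank U<n\). These theorems assume exact DPI. A tradeoff for approximate DPI is the first problem raised in her concluding discussion.

That tradeoff decides how much the impossibility matters. Any estimator of Shannon mutual information with small bias satisfies DPI approximately. But lower bounds on that bias do not limit other statistics, which need not estimate mutual information or any other fixed functional. We prove lower bounds for all statistics and give constructions that match them.

\subsection{Main results}

Let \(\Delta_{n,m}\) be the set of joint distributions, with \(n,m\ge2\). We say that \(F\) satisfies \emph{\(\eps\)-DPI} if
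\[
 F(TU)\le F(U)+\eps
\]
for all \(U\in\Delta_{n,m}\) and all \(n\times n\) column-stochastic \(T\). We call \(F\) \emph{\((\ell,B)\)-estimable} if it is the mean of a statistic of \(\ell\) i.i.d.\ samples with absolute value at most \(B\). The case \(B=\infty\) covers all polynomials of degree at most \(\ell\).

The \emph{nonnegative rank} \(\rank_+U\) is the least number of nonnegative rank-one matrices that sum to \(U\). It is below \(n\) if \(U\) has a zero row, and it never exceeds \(m\).

\begin{thmA}
Let \(F\) be \((\ell,B)\)-estimable and independence-zero, and let it satisfy \(\eps\)-DPI. Choose an integer \(1\le J\le\ell\). Put \(\rho=B2^{-J}\) if \(J<\ell\), and \(\rho=0\) if \(J=\ell\). For an absolute constant \(C\):
\begin{enumerate}[label=(\roman*)]
\item If \(\rank_+U\le n-1\), then \(F(U)\le C\ell J\,(n+\log\ell)(\eps+\rho)\).
\item If \(\rank_+U\le r\le n-2\), then \(F(U)\le Cr^2\ell J\,(\eps/k+\rho)\), where \(k=\min\{n-r-1,\lfloor\sqrt\ell\rfloor\}\).
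\end{enumerate}
\end{thmA}

Taking \(J=\ell\) and \(\eps=0\) gives Kong's zero-row and tall-case theorems for polynomials. Proposition~\ref{prop:modulus} is a counterpart for continuous functionals, and it contains her \(C^1\) statement.

Theorem~A is sharp in the tall case. Let \(\eps^*_{n,m}(\ell,B)\) be the infimum of those \(\eps\) for which some independence-zero, \((\ell,B)\)-estimable \(F\) with \(\max F\ge1\) satisfies \(\eps\)-DPI.

\begin{thmB}
For each \(m\ge2\) there is a constant \(C_m\) with the following property. Let \(n>m\), \(\ell\ge C_mn^2\) and \(C_m\le B\le\infty\), and put \(L=\min\{\ell,\log(B\ell)\}\). Then, up to factors depending only on \(m\),
\[
 \eps^*_{n,m}(\ell,B)\asymp
 \begin{cases}
 \dfrac{n}{\ell L},&n\ge m+2,\\[2.2ex]
 \dfrac{1}{\ell L\log\ell},&n=m+1.
 \end{cases}
\]
\end{thmB}

The table shows the two extreme ranges of \(B\).
\begin{center}
\renewcommand{\arraystretch}{1.25}
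\begin{tabular}{@{}lll@{}}
\toprule
Alphabet sizes & Error for fixed \(B\) & Error for \(B=\infty\)\\
\midrule
\(n\le m\) (see \cite{Kong20,Kong26}) & \(0\) & \(0\)\\
\(n=m+1\) & \(1/(\ell\log^2\ell)\) & \(1/(\ell^2\log\ell)\)\\
\(n\ge m+2\) & \(n/(\ell\log\ell)\) & \(n/\ell^2\)\\
\bottomrule
\end{tabular}
\end{center}

\paragraph{Consequences for information measures.}
Now let \(n,m\ge2\) be arbitrary, and fix a dependent distribution \(U\). Let \(\eps_U(\ell)\) be the infimum of those \(\eps\) for which some independence-zero polynomial of degree at most \(\ell\), with \(F(U)\ge1\), satisfies \(\eps\)-DPI. If \(\rank U=n\), the Gram determinant gives \(\eps_U(\ell)=0\) for \(\ell\ge2n\)~\cite{Kong26}. Exact DPI forces a polynomial to vanish at every other \(U\). Approximate DPI separates these distributions.

\begin{thmC}
Let \(U\in\Delta_{n,m}\) be dependent. As \(\ell\to\infty\), with constants depending on \(U\):
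\begin{enumerate}[label=(\roman*)]
\item If \(\rank_+U\le n-2\), then \(\eps_U(\ell)=\Theta(\ell^{-2})\).
\item If \(\rank_+U=n-1\), then \(\eps_U(\ell)=\Omega(\ell^{-2}/\log\ell)\) and \(\eps_U(\ell)=O(\ell^{-2})\).
\item If \(\rank U<n=\rank_+U\), then \(\eps_U(\ell)=e^{-\Theta(\ell)}\). Bounded statistics attain this rate.
\end{enumerate}
\end{thmC}

\paragraph{Consequences for peer prediction.}
Suppose two agents have \(n\) and \(m<n\) possible signals, payments are bounded, and informative reports can earn one unit in expectation. To keep the gain from any memoryless deviation below a small \(\eps\), the number of tasks needed has order \(n/(\eps\log(1/\eps))\) if \(n\ge m+2\). It has order \(1/(\eps\log^2(1/\eps))\) if \(n=m+1\). Section~\ref{sec:peer} also treats unbounded payments.

\subsection{Related work}

\paragraph{Exact truthfulness and task complexity.}
The multi-task model is due to Dasgupta and Ghosh~\cite{DG13}, and its connection with DPI to Kong and Schoenebeck~\cite{KS19}. Determinant and volume constructions give exact truthfulness from finitely many tasks when the alphabets are equal~\cite{Kong20,Kong22}. The closest work is~\cite{Kong26}. We take from it the idea of splitting mass into an empty row and merging it back, as well as the reduction of the tall case to matrices with zero rows. Its passage to the boundary by continuity is replaced here by estimates at a finite scale.

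Aznag et al.~\cite{Aznag26} classify the binary measures that can be estimated from at most five samples. They also show that the measure induced by the quadratic scoring rule has an unbiased estimator if the number of samples may be random and unbounded. Our constructions start from the same measure, but the number of samples is fixed.

\paragraph{Approximate truthfulness.}
Shnayder et al.~\cite{SAFP16} and Schoenebeck and Yu~\cite{SY21} obtain approximately truthful mechanisms by learning a scoring function from the reports. Their results give sufficient numbers of tasks, for guarantees that compare entire strategy profiles. We study unilateral deviations, uniformly over all signal distributions, and obtain matching necessary and sufficient numbers.

\paragraph{Polynomial methods in estimation.}
The plug-in entropy estimator has bias of order \(1/\ell\) per symbol~\cite{Paninski03}. Polynomial approximation lowers this to \(1/(\ell\log\ell)\)~\cite{JVHW15,WY16}. Our upper bound for \(n\ge m+2\) adapts that technique, and its rate is the one that literature would predict. Priors with matching moments are a standard tool for lower bounds~\cite{CL11,VV11,WY16}. There they are applied to a known functional, whereas here the functional is constrained only by approximate DPI. We also use Taylor bias correction with sample splitting, as in~\cite{HJW16}. The new parts are the lower bounds for arbitrary functionals, the faster rate for \(n=m+1\), and the role of nonnegative rank.

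\paragraph{Garbling and nonnegative rank.}
DPI is monotonicity in Blackwell's order, and Section~\ref{sec:rank} uses his separation of experiments by decision problems~\cite{Blackwell53}. Cheng and Kim~\cite{CK} give first-order conditions for exact monotonicity. For nonnegative rank, see~\cite{CR93}.

\paragraph{Organization.}
Section~\ref{sec:setup} collects the tools. Sections~\ref{sec:lower}, \ref{sec:upper} and~\ref{sec:rank} prove Theorems A, B and C in turn. Section~\ref{sec:peer} derives the task bounds.

\section{Set up}\label{sec:setup}

We write \(u_1,\ldots,u_n\) for the rows of \(U\), \(|u|\) for the sum of the entries of a row, and \(c=\sum_iu_i\) for the column marginal. The product of the two marginals is \(U^\times\). The norm \(\|\cdot\|_1\) is entrywise.

Write \(V\preceq U\) if \(V=TU\) for some channel \(T\), and \(V\sim U\) if also \(U\preceq V\). Permuting rows and merging proportional rows are reversible, so they preserve the equivalence class. Under \(\eps\)-DPI,
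\[
 V\sim U\quad\Longrightarrow\quad|F(V)-F(U)|\le\eps .
\]
Both relations are transitive, so a chain of such operations costs only one \(\eps\). Since \(U^\times\preceq U\), independence-zero and \(\eps\)-DPI give \(F\ge-\eps\).

For \(r\le n\) we have
\begin{equation}\label{eq:rankplus}
 \rank_+U\le r
 \iff U\preceq V\text{ for some }V\in\Delta_{n,m}\text{ with at most }r\text{ nonzero rows}.
\end{equation}
Indeed, in a nonnegative factorization of \(U\), one can scale the columns of the left factor to be probability vectors and then pad both factors.

\begin{lemma}[Centering]\label{lem:center}
Suppose \(G\) is \((\ell,B)\)-estimable and satisfies \(\eps\)-DPI. Then \(G^\circ(U)=G(U)-G(U^\times)\) is independence-zero and \((2\ell,2B)\)-estimable, and it satisfies \(2\eps\)-DPI.
\end{lemma}
\begin{proof}
Given \(2\ell\) samples from \(U\), the pairs \((X_t,Y_{\ell+t})\), \(t\le\ell\), are i.i.d.\ from \(U^\times\). Also \((TU)^\times\sim U^\times\), because these product distributions have the same column marginal.
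\end{proof}

\paragraph{Polynomial inequalities.}
We use three classical facts~\cite{BE95}. Let \(p\) be a real polynomial of degree at most \(j\), where \(j\ge1\). \emph{Markov's inequality} states that
\[
 \max_{[0,a]}|p'|\le\frac{2j^2}{a}\max_{[0,a]}|p| .
\]
If \(|p|\le1\) on \([0,1]\), \emph{Chebyshev's bounds} state that the coefficient of \(y^j\) has absolute value at most \(2^{2j-1}\), and that \(|p(y)|\le(4y)^j\) for \(y\ge1\).

Let \(\Ch_J\) be the Chebyshev polynomial of degree \(J\). The algebraic Fej\'er kernel is
\[
 K(y)=\frac{1-\Ch_J(1-2y)}{2J^2y}.
\]
It has degree \(J-1\) and \(K(0)=1\). The bounds above, with \(4y\le e^{2y}\), give
\begin{equation}\label{eq:kernel}
 |K(y)|\le\min\Bigl\{1,\frac1{J^2y}\Bigr\}\quad(0\le y\le1),
 \qquad
 |K(y)|\le\frac{e^{2Jy}}{J^2y}\quad(y\ge1).
\end{equation}
The coefficients of \(\Ch_J(1-2y)\) alternate in sign. Hence the absolute values of the coefficients of \(K\) sum to at most \(\Ch_J(3)\le6^J\).

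\section{Quantitative vanishing at zero rows}\label{sec:lower}

Until Section~\ref{sec:modulus}, let \(F,J,\rho\) be as in Theorem~A, and set
\[
 a=\frac{J}{16\ell},\qquad
 \Lambda=\frac{2J^2}{a}=32\ell J,\qquad
 \beps=\eps+2\rho .
\]
Thus \(\Lambda\) is the Markov constant for degree \(J\) on \([0,a]\). If \(\widehat F\) is the statistic, we identify \(F\) with the polynomial \(\sum\widehat F(z_1,\ldots,z_\ell)\prod_tU_{z_t}\). A \emph{slice} is a function \(f(y)=F(W+yE)\) with \(W\in\Delta_{n,m}\) and \(\|E\|_1\le2\). In particular, \(E\) may be any difference of two distributions.

\begin{lemma}[Local truncation]\label{lem:trunc}
Let \(f\) be a slice, and let \(\tilde f\) be its Taylor polynomial of degree \(J\) at zero. On \([0,a]\),
\[
 |f(y)-\tilde f(y)|\le\rho,\qquad y\,|f'(y)-\tilde f'(y)|\le\rho .
\]
If two slices satisfy \(|f-g|\le\eps\) on \([0,a]\), then \(|f'(0)-g'(0)|\le\Lambda\beps\).
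\end{lemma}
\begin{proof}
If \(J=\ell\), then \(f=\tilde f\). Otherwise, expanding the products bounds the \(j\)th coefficient of \(f\) by \(|f_j|\le B\binom\ell j2^j\le B(2e\ell/j)^j\). For \(j>J\), this gives
\[
 j|f_j|a^j\le Bj(e/8)^j\le B2^{-j}.
\]
Summing over \(j>J\) proves the first two bounds. For the last claim, apply Markov's inequality to \(\tilde f-\tilde g\).
\end{proof}

\subsection{Two or more empty rows}

We use one empty row as an erasure symbol. A second one bounds the rate at which erasure changes \(F\). The remaining empty rows amplify this bound, by means of the following pair of measures.

\begin{lemma}[Measures that isolate a derivative]\label{lem:measures}
There are probability measures \(\nu_+,\nu_-\) on \([0,a]\) such that \(\int y^2\,d(\nu_++\nu_-)\le4/\Lambda^2\) and
\[
 \int p\,d\nu_+-\int p\,d\nu_-=\frac{p'(0)}{9\Lambda}
 \qquad(\deg p\le J).
\]
\end{lemma}
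\begin{proof}
By Markov's inequality and the Hahn--Banach and Riesz theorems, there is a signed measure \(\mu\) on \([0,1]\), of total variation at most \(18J^2\), with \(\int p\,d\mu=p'(0)\) whenever \(\deg p\le3J\). Define
\[
 \nu=\frac1{18J^2}\Bigl(K^2\mu-\Bigl(\int K^2\,d\mu\Bigr)\delta_0\Bigr).
\]
For \(\deg p\le J\), integrating \((p-p(0))K^2\) against \(\mu\) gives \(\int p\,d\nu=p'(0)/(18J^2)\). The measure \(\nu\) has mass zero. By~\eqref{eq:kernel}, its total variation is at most two and \(\int y^2\,d|\nu|\le J^{-4}\). Add equal atoms at zero to its positive and negative parts to make them probability measures, and rescale \([0,1]\) to \([0,a]\).
\end{proof}

\begin{proposition}[Erasure bound]\label{prop:many}
Suppose \(U\) has at most \(r\le n-2\) nonzero rows. Then \(|F(U)|\le2r\Lambda\beps\). Moreover, for every integer \(1\le k\le\min\{n-r-1,\sqrt\ell\}\),
\[
 |F(U)|\le72r^2\Lambda\,(\eps/k+\rho).
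\]
\end{proposition}
\begin{proof}
Number the rows so that only the first \(r\) can be nonzero. For \(x\in[0,1]\), let \(U_x\) have rows
\[
 (1-x)u_1,\ \ldots,\ (1-x)u_r,\ xc,\ 0,\ \ldots,\ 0 .
\]
Put \(h(x)=F(U_x)\). Then \(h(0)=F(U)\) and \(h(1)=0\).

For \(1\le i\le k\) and \(1\le j\le r\), let \(R^i_j\) be \(U\) with row \(j\) moved to position \(r+1+i\). Put \(R^i_0=\frac1r\sum_{j=1}^rR^i_j\). Given \(s_i\in\{0,\ldots,r\}\) and \(y_i\in[0,a]\), start from \(V_0=U_x\) and \(x_0=x\), and define
\[
 V_i=(1-y_i)V_{i-1}+y_iR^i_{s_i},
 \qquad
 x_i=(1-y_i)x_{i-1}+\frac{y_i}{r}\ind\{s_i=0\}.
\]
Give row \(j\le r\) the label \(j\), row \(r+1\) the label \(0\), and row \(r+1+i\) the label \(s_i\). By induction, the rows of \(V_i\) with label \(j\ge1\) are nonnegative multiples of \(u_j\), with coefficients summing to \(1-x_i\). Those with label \(0\) are nonnegative multiples of \(c\), with coefficients summing to \(x_i\). Merging rows with equal labels shows that
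\begin{equation}\label{eq:equiv}
 V_i\sim U_{x_i}.
\end{equation}

\emph{Step 1: the slope of \(h\).}
Let \(f_s(y)=F(U_x+y(R^1_s-U_x))\). By~\eqref{eq:equiv} with \(i=1\), this slice is within \(\eps\) of the slice \(y\mapsto h\bigl(x+y(\ind\{s=0\}/r-x)\bigr)\) on \([0,a]\). Lemma~\ref{lem:trunc} gives
\[
 \bigl|f_s'(0)-\bigl(\ind\{s=0\}/r-x\bigr)h'(x)\bigr|\le\Lambda\beps .
\]
Directional derivatives are linear in the direction, so \(f_0'(0)=\frac1r\sum_{j=1}^rf_j'(0)\). Subtracting yields
\begin{equation}\label{eq:lip}
 |h'(x)|\le H:=2r\Lambda\beps\qquad(0\le x\le1).
\end{equation}
In particular \(|F(U)|\le H\), which is the first claim.

\emph{Step 2: two priors.}
Define laws \(\pi_+\) and \(\pi_-\) for a pair \((s,y)\) as follows. Under \(\pi_\pm\), with probability \(1/2\) take \(s=0\) and \(y\sim\nu_\pm\). Otherwise take \(s\) uniform on \(\{1,\ldots,r\}\) and, independently, \(y\sim\nu_\mp\). The law of \(y\) is the same in both cases, and \(\E y^2\le2/\Lambda^2\). Let \(\E_\pm\) denote expectation when the \(k\) pairs \((s_i,y_i)\) are i.i.d.\ from \(\pi_\pm\).

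Fix \(x\) and all pairs except the \(i\)th. Then \(V_k=W+y_iE_{s_i}\), where \(W\in\Delta_{n,m}\) does not depend on that pair and
\[
 E_s=(R^i_s-V_{i-1})\prod_{t>i}(1-y_t).
\]
Consider the slices \(g_s(y)=F(W+yE_s)\). The means of \(F(V_k)\) under the two laws for the \(i\)th pair differ by
\[
 \frac12\int\Bigl(g_0-\frac1r\sum_{j=1}^rg_j\Bigr)\,d(\nu_+-\nu_-).
\]
The integrand has derivative zero at the origin, since \(E_0=\frac1r\sum_{j=1}^rE_j\). By Lemmas~\ref{lem:trunc} and~\ref{lem:measures}, the difference is at most \(2\rho\) in absolute value. Change the laws of the \(k\) pairs one at a time, and apply~\eqref{eq:equiv}. This gives
\begin{equation}\label{eq:hybrid}
 |\E_+h(x_k)-\E_-h(x_k)|\le2\eps+2k\rho
 \qquad\text{for every }x\in[0,1].
\end{equation}

\emph{Step 3: averaging over \(x\).}
Put \(\bar y=\sum_iy_i\) and \(S=\sum_iy_i\ind\{s_i=0\}\). Solving the recursion gives \(x_k=\alpha+(1-w)x\), where
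\[
 w=1-\prod_i(1-y_i),\qquad
 \alpha=\frac1r\sum_iy_i\ind\{s_i=0\}\prod_{t>i}(1-y_t).
\]
Here \(0\le\alpha\le w\le\bar y\) and \(|\alpha-S/r|\le\bar y^2\). For \(0\le z\le w\), set \(A_w(z)=\int_0^1h(z+(1-w)x)\,dx\). Then \(|A_w'|\le H\), and
\[
 (1-w)A_w'(z)=h(z+1-w)-h(z).
\]
By~\eqref{eq:lip}, the right side is within \(Hw\) of \(-F(U)\). Hence \(|A_w'(z)+F(U)|\le2Hw\). Integrating over \([0,\alpha]\) and using \(|F(U)|\le H\), we obtain
\[
 \Bigl|\int_0^1h(x_k)\,dx-A_w(0)+\frac SrF(U)\Bigr|\le3H\bar y^2 .
\]
The term \(A_w(0)\) depends only on the \(y_i\), so it has the same mean under both priors. Also \(\E_+S-\E_-S=k/(18\Lambda)\) and \(\E_\pm\bar y^2\le2k^2/\Lambda^2\). Together with~\eqref{eq:hybrid}, these facts give
\[
 \frac{k\,|F(U)|}{18r\Lambda}
 \le2\eps+2k\rho+\frac{12Hk^2}{\Lambda^2}
 \le2\eps+2k\rho+r\beps
 \le4r(\eps+k\rho).
\]
The middle inequality uses \(k^2\le\ell\le\Lambda/32\).
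\end{proof}

\subsection{A single empty row}\label{sec:one}

The preceding proof compared only equivalent distributions. With a single empty row, we also need one-sided comparisons.

Suppose \(n\ge3\) and \(u_3=0\). For \(t\in[0,1]\) and \(v\in[0,1]^2\), let \(Z_t(v)\) agree with \(U\) outside the first three rows, and let those rows be
\[
 \begin{pmatrix}
 tu_1\\
 (1-v_1)(1-t)u_1+(1-v_2)u_2\\
 v_1(1-t)u_1+v_2u_2
 \end{pmatrix}.
\]
Write \(Z_t=Z_t(0,0)\) and \(t_y=t+(1-t)y\). Thus \(Z_1=U\), and \(Z_0\) results from merging the first two rows of \(U\). We have
\begin{gather}
 Z_t\preceq Z_t(v),\qquad Z_t(y,y)\sim Z_t,\qquad Z_t(y,0)\sim Z_{t_y},
 \label{eq:three}\\
 Z_t(v)\preceq Z_{t_{v_1}}\qquad\text{if }v_2\le v_1 .
 \label{eq:four}
\end{gather}
The first two relations follow by merging row 3 into row 2, and the third by merging row 3 into row 1. For~\eqref{eq:four}, start from \(Z_{t_{v_1}}\) and move a fraction \(v_2\) of row 2 into row 3. Both rows now have the required coefficient of \(u_2\). Neither exceeds the required coefficient of \(u_1\), since \(v_2(1-v_1)\le v_1\). Row 1 supplies the missing multiples of \(u_1\).

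\begin{proposition}[Cost of one merge]\label{prop:one}
In this setting, \(|F(U)-F(Z_0)|\le264\,\Lambda\beps\,(1+\log\Lambda)\).
\end{proposition}
\begin{proof}
Put \(h(t)=F(Z_t)\) and \(\Gamma=\max_{[0,1]}|(1-t)h'(t)|\). We first prove that \(\Gamma\le\Gamma/2+131\Lambda\beps\).

Fix \(t\), and let \(q(v)=F(Z_t(v))-h(t)\). Write \(q=\sum_{j\ge1}q_j\), with \(q_j\) homogeneous of degree \(j\). For \(0\le y\le1/2\), we have \(|h(t_y)-h(t)|\le-\Gamma\log(1-y)\le2\Gamma y\). So~\eqref{eq:three} and~\eqref{eq:four} give
\[
 -\eps\le q(y,\lambda y)\le2\Gamma y+\eps
 \qquad(0\le\lambda\le1,\ 0\le y\le a).
\]
By Lemma~\ref{lem:trunc}, the polynomial \(p_\lambda(y)=\sum_{j=1}^Jq_j(1,\lambda)y^{j-1}\) satisfies \(|p_\lambda(y)|\le2\Gamma+\beps/y\) on \((0,a]\). By Markov's inequality, it varies by at most \(\frac12\max_{[0,a]}|p_\lambda|\) on \([0,1/(2\Lambda)]\). Therefore
\[
 \max_{[0,a]}|p_\lambda|\le A:=4\Gamma+4\Lambda\beps .
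\]
Repeated use of Markov's inequality gives \(|q_j(1,\lambda)|\le A\Lambda^{j-1}/(j-1)!\) for \(j\le J\).

Now \(q_j(0,1)\) is the coefficient of \(\lambda^j\) in \(q_j(1,\lambda)\). Chebyshev's coefficient bound shows that both coordinate vectors \(v=(1,0)\) and \(v=(0,1)\) satisfy
\[
 |q_j(v)|\le\frac{2A(4\Lambda)^{j-1}}{(j-1)!}\qquad(j\le J).
\]
For these two vectors and \(y=1/(128\Lambda)\), it follows that
\[
 -\eps\le q(yv)\le yq_1(v)+2Ay\,(e^{4\Lambda y}-1)+\rho
 \le yq_1(v)+Ay/8+\rho .
\]
Hence \(q_1(1,0)\) and \(q_1(0,1)\) are both at least \(-\Gamma/2-129\Lambda\beps\). Lemma~\ref{lem:trunc}, applied to the two equivalences in~\eqref{eq:three}, gives
\[
 |q_1(1,0)+q_1(0,1)|\le\Lambda\beps,
 \qquad
 |q_1(1,0)-(1-t)h'(t)|\le\Lambda\beps .
\]
So \(|(1-t)h'(t)|\le\Gamma/2+131\Lambda\beps\). Maximizing over \(t\) gives \(\Gamma\le262\Lambda\beps\).

It remains to integrate. The slice \(f(y)=h(1-y)\) satisfies \(|yf'(y)|\le\Gamma\) on \([0,1]\). The polynomial \(y\tilde f'(y)\) vanishes at zero, has degree at most \(J\), and is bounded by \(\Gamma+\rho\) on \([0,a]\). Markov's inequality then gives \(|\tilde f'(y)|\le(\Gamma+\rho)\min\{\Lambda,1/y\}\) on that interval. Integrating \(\tilde f'\) over \([0,a]\) and \(f'\) over \([a,1]\) yields
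\[
 |f(0)-f(1)|\le\rho+(\Gamma+\rho)(1+\log\Lambda),
\]
which implies the claim.
\end{proof}

\begin{proof}[Proof of Theorem A]
By~\eqref{eq:rankplus}, at an additive cost of \(\eps\) we may assume that \(U\) has at most \(n-1\) nonzero rows in (i), and at most \(r\) in (ii). Both bounds absorb this cost. Part (ii) now follows from Proposition~\ref{prop:many}.

For (i) with \(n=2\), the distribution is independent. For \(n\ge3\), apply Proposition~\ref{prop:one}. The merged matrix has at most \(n-2\) nonzero rows, so its value is at most \(2n\Lambda\beps\) by Proposition~\ref{prop:many}. Finally, \(\log\Lambda\le\log(32\ell^2)\).
\end{proof}

\subsection{Functionals that are not polynomials}\label{sec:modulus}

For a continuous \(F\), let \(\omega(\delta)\) be the supremum of \(|F(V)-F(W)|\) over \(\|V-W\|_1\le2\delta\). Let \(\omega_2(y)\) be the supremum of
\[
 |F(W+E_1+E_2)-F(W+E_1)-F(W+E_2)+F(W)|,
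\]
where \(W\) has a zero row, \(\|E_1\|_1,\|E_2\|_1\le2y\), and all four arguments lie in \(\Delta_{n,m}\).

\begin{proposition}[Boundary modulus bound]\label{prop:modulus}
Let \(F\) be continuous and independence-zero, and let it satisfy \(\eps\)-DPI. If \(U\) has a zero row, then for all \(y,\delta\in(0,1)\),
\[
 F(U)\le(n-2)\Bigl(\omega(\delta)
 +\Bigl\lceil\frac{\log(1/\delta)}{y}\Bigr\rceil\bigl(\omega_2(y)+3\eps\bigr)\Bigr).
\]
\end{proposition}
\begin{proof}
The case \(n=2\) is immediate. Otherwise, define \(h\) and \(q\) as in Section~\ref{sec:one}. By~\eqref{eq:three},
\[
 h(t_y)-h(t)\le q(y,0)+q(0,y)-q(y,y)+3\eps\le\omega_2(y)+3\eps .
\]
Iterate \(t\mapsto t_y\) from \(t=0\). After \(\lceil y^{-1}\log(1/\delta)\rceil\) steps we have \(1-t\le\delta\), and so \(h(1)-h(t)\le\omega(\delta)\). This bounds the loss from one merge. At most \(n-2\) merges lead to an independent distribution.
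\end{proof}

Take \(\eps=0\), let \(y\to0\), and then let \(\delta\to0\). We find that zero-row vanishing holds for every continuous \(F\) with \(\liminf_{y\to0}\omega_2(y)/y=0\). This includes every functional with a \(C^1\) extension, which is the case proved in~\cite{Kong26}.

\section{Matching constructions and the sharp rate}\label{sec:upper}

For a nonnegative row \(u\), let \(\varphi(u)=|u|-\|u\|_2^2/|u|\), with \(\varphi(0)=0\). The conditional Gini impurity is
\[
 D(U)=\sum_i\varphi(u_i)\in[0,1].
\]
The function \(\varphi\) is concave and positively homogeneous, hence superadditive. So \(D(TU)\ge D(U)\). More precisely, if \(v_i\) are the rows of \(TU\), the variance identity gives
\begin{equation}\label{eq:gini}
 D(TU)-D(U)=\sum_i\sum_{j<k}\frac{T_{ij}T_{ik}|u_j||u_k|}{|v_i|}
 \Bigl\|\frac{u_j}{|u_j|}-\frac{u_k}{|u_k|}\Bigr\|_2^2,
\end{equation}
where terms involving a zero row are omitted. The partial derivatives \(\partial_\alpha\varphi(u)=\|u/|u|-e_\alpha\|_2^2\) lie in \([0,2]\), so \(D\) is \(2\)-Lipschitz for \(\|\cdot\|_1\).

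\subsection{A polynomial version of the impurity}

We make \(D\) estimable by discounting rows of small mass. The shape of the discount will matter when \(n=m+1\).

\begin{lemma}[Concave discounting]\label{lem:discount}
Let \(J\ge1\) and \(M\ge4J\) be integers, and put \(\eta=512/(MJ)\). There is a polynomial \(\sigma\), concave and nondecreasing on \([0,1]\), with \(\sigma(0)=0\), \(\sigma'(0)=1\) and \(\sigma(1)\le\eta\), such that
\[
 D_\sigma(U)=\sum_i\theta(|u_i|)\varphi(u_i),
 \qquad\theta(x)=1-\frac{\sigma(x)}x,
\]
has an unbiased estimator from \(2M\) samples of the form \(D(\widehat U)+R\). Here \(\widehat U\) is the empirical distribution, and \(|R|\le ne^{10J}/M\).
\end{lemma}
\begin{proof}
Put \(b=8J/M\) and \(\eta_0=b/J^2=\eta/64\). On \([0,1]\), define
\[
 \kappa(y)=(1-y)^MK(y/b)^4,\qquad
 z=\int_0^1\kappa,\qquad
 \sigma(x)=\frac1z\int_0^1\min\{x,y\}\kappa(y)\,dy .
\]
Since \((1-y)^M\le e^{-8Jy/b}\), \eqref{eq:kernel} gives \(0\le\kappa(y)\le\min\{1,\eta_0/y\}^4\). Thus \(\int_0^1y\kappa(y)\,dy\le\eta_0^2\). For \(y\le\eta_0/32\), we have \((1-y)^M\ge3/4\), and Markov's inequality gives \(K(y/b)\ge15/16\). So \(\kappa\ge1/2\) there, and \(z\ge\eta_0/64\). It follows that \(\sigma(1)\le\eta\). The other properties of \(\sigma\) follow from \(\sigma'(x)=z^{-1}\int_x^1\kappa\).

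Let \(N=2M\), and write \(\sigma(x)=\sum_ks_k\binom Nkx^k(1-x)^{N-k}\) in the Bernstein basis. To bound \(s_k\), consider
\[
 \sigma_j(x)=\int_0^1\min\{x,y\}\,y^j(1-y)^M\,dy,\qquad0\le j\le4J-4 .
\]
The polynomial \(-\sigma_j''=x^j(1-x)^M\) has nonnegative Bernstein coefficients in degree \(N-2\), and \(\sigma_j(0)=\sigma_j'(1)=0\). Hence the degree-\(N\) coefficients of \(\sigma_j\) form a concave sequence that starts at zero and has equal last two terms. They therefore lie between zero and
\[
 \sigma_j(1)\le\frac{(j+1)!}{M^{j+2}}\le\frac{b^j}{M^2}.
\]
The coefficients of \(K^4\) have absolute sum at most \(6^{4J}\). Expanding \(K(y/b)^4\) gives
\[
 |s_k|\le\frac{6^{4J}}{zM^2}\le\frac{8J\,6^{4J}}{M}.
\]

Among \(N\) samples, let \(N_i\) be the number in row \(i\). Let \(\psi_i\) be the fraction of pairs of these samples with different \(Y\)-values, with \(\psi_i=0\) if \(N_i\le1\). Conditional on any value \(N_i\ge2\), its mean is \(\varphi(u_i)/|u_i|\). The Bernstein coefficients of \(x-\sigma(x)\) are \(k/N-s_k\). They vanish for \(k=0,1\), because this polynomial has a double zero at the origin. Hence
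\[
 \sum_i\Bigl(\frac{N_i}N-s_{N_i}\Bigr)\psi_i
\]
has mean \(D_\sigma(U)\). Finally, \(D(\widehat U)=\sum_i(N_i-1)\psi_i/N\). The difference is \(R=\sum_i(1/N-s_{N_i})\psi_i\), and \(\frac12+8J6^{4J}\le e^{10J}\).
\end{proof}

The function \(\theta\) is nondecreasing, with \(\theta(0)=0\) and \(1-\eta/x\le\theta(x)\le1\). Since \(\varphi(u)\le|u|\),
\begin{equation}\label{eq:additive}
 D-n\eta\le D_\sigma\le D .
\end{equation}
In particular, \(-D_\sigma\) satisfies \(n\eta\)-DPI.

\subsection{Multiplicative data processing for \texorpdfstring{\(n=m+1\)}{n=m+1}}

When \(n=m+1\), a distribution with small impurity needs \(m\) rows of substantial mass. Only one row can then be heavily discounted. This turns the additive error in~\eqref{eq:additive} into a relative error in DPI.

\begin{lemma}[Relative error]\label{lem:mult}
Let \(n=m+1\), and suppose \(\gamma=\min_\alpha c_\alpha>2n\eta\). For every channel \(T\),
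\[
 D_\sigma(TU)\ge\Bigl(1-\frac{2n\eta}\gamma\Bigr)D_\sigma(U).
\]
\end{lemma}
\begin{proof}
Let \(V=TU\), with rows \(v_i\). Suppose first that two rows of \(V\) have mass below \(\gamma/4\). Mark one largest entry in each of the other \(m-1\) rows. Some column \(\alpha\) has no marked entry. Each of these \(m-1\) rows satisfies \(\varphi(v_i)\ge|v_i|-\max_\beta V_{i\beta}\ge V_{i\alpha}\). Hence \(D(V)\ge c_\alpha-\gamma/2\ge\gamma/2\). By~\eqref{eq:additive},
\[
 D_\sigma(V)\ge(1-2n\eta/\gamma)D(V)\ge(1-2n\eta/\gamma)D_\sigma(U).
\]

Otherwise, all rows of \(V\) except possibly one, say row \(i_0\), have mass at least \(\gamma/4\). On those rows, \(\theta(|v_i|)\ge\lambda:=1-4\eta/\gamma>0\). Superadditivity gives
\[
 D_\sigma(V)\ge\sum_j\varphi(u_j)\sum_iT_{ij}\theta(|v_i|).
\]
Fix \(j\) with \(u_j\ne0\), and write \(t=T_{i_0j}\), so that \(|v_{i_0}|\ge t|u_j|\). Since \(\theta\) and \(\sigma\) are both nondecreasing,
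\[
 \sum_iT_{ij}\theta(|v_i|)
 \ge\lambda\bigl(1-t+t\,\theta(t|u_j|)\bigr)
 =\lambda\Bigl(1-\frac{\sigma(t|u_j|)}{|u_j|}\Bigr)
 \ge\lambda\,\theta(|u_j|).
\]
Thus \(D_\sigma(V)\ge\lambda D_\sigma(U)\), and \(\lambda\ge1-2n\eta/\gamma\).
\end{proof}

Taking a logarithm now enlarges the range of the functional while keeping the order of its DPI error.

\begin{lemma}[Logarithmic reward]\label{lem:log}
Let \(n=m+1\) and \(\delta\ge n\eta\). Then
\[
 G_\delta(U)=-\Bigl(\prod_\alpha c_\alpha\Bigr)\log\bigl(\delta+D_\sigma(U)\bigr)
\]
satisfies \(4n\eta\)-DPI.
\end{lemma}
\begin{proof}
Channels preserve \(c\), and \(0\le\prod_\alpha c_\alpha\le\gamma=\min_\alpha c_\alpha\). Consider the logarithm of \((\delta+D_\sigma(U))/(\delta+D_\sigma(TU))\). If \(\gamma\ge4n\eta\), Lemma~\ref{lem:mult} bounds it by \(-\log(1-2n\eta/\gamma)\le4n\eta/\gamma\). If \(\gamma<4n\eta\), then~\eqref{eq:additive} bounds it by \(\log2\). In both cases \(G_\delta(TU)-G_\delta(U)\le4n\eta\).
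\end{proof}

\subsection{Proof of the sharp rate}

\begin{proof}[Proof of Theorem B]
Implied constants depend only on \(m\), and \(C_m\) is taken sufficiently large.

\emph{Lower bounds.}
Apply Theorem~A with \(J=\min\{\ell,\lceil3\log_2(B\ell)\rceil\}\). Then \(J=O(L)\) and \(\rho\le\ell^{-3}\). Every distribution has nonnegative rank at most \(m\). If \(n=m+1\), part (i) gives
\[
 1\le O(\eps\ell L\log\ell)+O(\ell^{-1}\log\ell).
\]
If \(n\ge m+2\), part (ii) applies with \(r=m\) and \(k=n-m-1\ge n/(m+2)\). It gives
\[
 1\le O(\eps\ell L/n)+O(\ell^{-1}).
\]
In each case the last term is at most \(1/2\), and the lower bound follows.

\emph{Parameters for the upper bounds.}
Apply Lemma~\ref{lem:discount} with
\[
 M=\lfloor\ell/50\rfloor,\qquad
 J=\bigl\lfloor\min\{M/4,\ \log(BM)/200\}\bigr\rfloor,
\]
and put \(\delta=M^{-1/6}\). For large \(C_m\), we have \(J\ge1\), \(J\asymp L\), \(n\le\sqrt M\) and \(\delta\le1/8\). Moreover,
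\[
 \eta\asymp\frac1{\ell L},\qquad n\eta\le\delta^2,\qquad
 |R|\le M^{-1/2}(BM)^{1/20}\le\delta B^{1/20}.
\]
Let \(U_*\) put mass \(1/m\) on each of the first \(m\) diagonal entries. Then \(D_\sigma(U_*)=0\), while \(D_\sigma(U_*^\times)\ge1-1/m-n\eta\ge1/4\).

\emph{The case \(n\ge m+2\).}
Take \(F=4(-D_\sigma)^\circ\). Then \(F(U_*)\ge1\). By Lemma~\ref{lem:center}, \(F\) is independence-zero and satisfies \(8n\eta\)-DPI. Its estimator uses \(4M\le\ell\) samples and is bounded by \(8(1+B^{1/20})\le B\).

\emph{The case \(n=m+1\).}
We estimate \(G_\delta\) with bias \(O(M^{-2})\). Take twelve independent blocks of \(2M\) samples, numbered \(0,\ldots,11\). Write the estimator of Lemma~\ref{lem:discount} on block \(t\) as \(d_t+R_t\), where \(d_t=D(\widehat U_t)\in[0,1]\). Let \(\clip\) be the projection onto \([-\delta,\delta]\), and define
\[
 \xi_t=\frac{\clip(d_t-d_0)+R_t}{\delta+d_0}\quad(1\le t\le11),
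 \qquad
 \widehat H=\log(\delta+d_0)+\sum_{j=1}^{11}\frac{(-1)^{j-1}}j\,\xi_1\cdots\xi_j .
\]
Since \(|\xi_t|\le2B^{1/20}\), we have \(|\widehat H|=O(\log M+B^{11/20})\).

Conditional on \(d_0\), the \(\xi_t\) are independent with a common mean \(\bar\xi\). Therefore
\[
 \E[\widehat H\mid d_0]=\log(\delta+d_0)+P(\bar\xi),
\]
where \(P\) is the degree-\(11\) Taylor polynomial of \(\log(1+x)\). As \(\E R_t=D_\sigma(U)-\E d_t\) lies in \([-1,1]\), we always have \(|\bar\xi|\le2/\delta\). So this conditional mean is \(O(M^2)\), whatever the value of \(B\).

The Lipschitz bound on \(D\) and Hoeffding's inequality give
\[
 \beta:=\Pr\bigl[\,|d_t-D(U)|>\delta^2\,\bigr]\le2nm\exp\bigl(-M^{1/3}/(nm)^2\bigr).
\]
Suppose \(|d_0-D(U)|\le\delta^2\), and put \(\xi=(D_\sigma(U)-d_0)/(\delta+d_0)\). Then \(|\xi|\le2\delta\). Clipping changes \(d_t-d_0\) with probability at most \(\beta\), and by at most one, so \(|\bar\xi-\xi|\le\beta/\delta\). Also
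\[
 \log(\delta+d_0)+\log(1+\xi)=\log(\delta+D_\sigma(U)).
\]
The conditional bias is thus \(O(\delta^{12}+\beta/\delta)\). The remaining values of \(d_0\) contribute \(O(\beta M^2)\). Hence, uniformly in \(U\),
\[
 \E\widehat H=\log(\delta+D_\sigma(U))+O(M^{-2}).
\]

Take \(m\) further samples, and multiply \(-\widehat H\) by the indicator that their \(Y\)-values are \(1,\ldots,m\) in that order. The mean \(G\) of this statistic equals \(G_\delta+O(M^{-2})\). Since \(M^{-2}\le\eta\), Lemma~\ref{lem:log} shows that \(G\) satisfies \(O(\eta)\)-DPI. Furthermore,
\[
 G^\circ(U_*)\ge m^{-m}\log\frac1{4\delta}-O(M^{-2})=\Omega(\log\ell).
\]
So \(F=G^\circ/G^\circ(U_*)\) is independence-zero, equals one at \(U_*\), and satisfies \(O(\eta/\log\ell)\)-DPI. Its estimator uses \(2(24M+m)\le\ell\) samples. It is bounded by \(O(B^{11/20})\), which is at most \(B\) when \(B\ge C_m\).
\end{proof}

\section{Consequences for information measures}\label{sec:rank}

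We now allow arbitrary \(n,m\ge2\). Constants may depend on the fixed distribution \(U\). The last case of Theorem~C does occur. For example,
\[
 U=\frac18\begin{pmatrix}1&1&0&0\\0&1&1&0\\0&0&1&1\\1&0&0&1\end{pmatrix}
\]
is a standard matrix of rank three and nonnegative rank four~\cite{CR93}.

Let \(\mathcal Z=\{V\in\Delta_{n,m}:\rank_+V<n\}\). By~\eqref{eq:rankplus}, this set is compact and closed under processing. It contains every distribution with a zero row or with two proportional rows. Away from \(\mathcal Z\), a polynomial can be exactly monotone without being constant.

\begin{lemma}[Monotonicity above a threshold]\label{lem:threshold}
If \(U\notin\mathcal Z\), there are a polynomial \(P\) and a number \(p_0<P(U)\) such that \(P\le p_0\) on \(\mathcal Z\), and
\[
 P(TW)\le\max\{P(W),p_0\}
\]
for every \(W\in\Delta_{n,m}\) and every channel \(T\).
\end{lemma}
\begin{proof}
\emph{A separating monotone.}
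For \(V\in\mathcal Z\), the compact convex set \(\{TV:T\text{ a channel}\}\) does not contain \(U\). So there is an \(n\times m\) matrix \(A\) with \(\langle A,U\rangle>\max_T\langle A,TV\rangle\). After adding a constant to all entries, we may assume they are positive. The maximum then equals \(\sum_j\|Av_j^\top\|_\infty\). For large finite \(p\), the functional
\[
 I(W)=\sum_j\|Aw_j^\top\|_p
\]
satisfies \(I(V)<\langle A,U\rangle\le I(U)\). It is continuous, satisfies DPI by the triangle inequality, and is smooth near every distribution without a zero row.

By compactness, there are finitely many such functionals \(I_1,\ldots,I_s\) such that each \(V\in\mathcal Z\) has \(I_k(V)<I_k(U)\) for some \(k\). Define
\[
 G(W)=-\sum_{k=1}^s\max\{0,\ I_k(U)-I_k(W)\}^2-\lambda D(W).
\]
For small \(\lambda>0\), there is a number \(b\) with \(\max_{\mathcal Z}G<b<G(U)\). Let \(\mathcal K=\{W\in\Delta_{n,m}:G(W)\ge b\}\). This set is compact and disjoint from \(\mathcal Z\), and the formula for \(G\) is \(C^1\) on an ambient neighborhood of it. Since \(G\) satisfies DPI, both \(G\) and \(\mathcal K\) are invariant under row permutations, and \(TW\in\mathcal K\) implies \(W\in\mathcal K\).

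\emph{Strict monotonicity on \(\mathcal K\).}
On \(\mathcal K\), the row masses and the distances between normalized rows are bounded below. So~\eqref{eq:gini} gives a constant \(c_0>0\) with
\[
 G(W)-G(TW)\ge c_0\,\chi(T)\quad(W\in\mathcal K),
 \qquad\chi(T):=\sum_i\sum_{j<k}T_{ij}T_{ik}.
\]
We claim that some permutation matrix \(Q\) has \(\|T-Q\|_1\le2n^3\chi(T)\). For each column \(j\), choose a row \(i(j)\) with \(T_{i(j)j}\ge1/n\). If two choices coincide, then \(\chi(T)\ge n^{-2}\), and any \(Q\) works. Otherwise the choices define a permutation \(Q\), and
\[
 \chi(T)\ge\frac1n\sum_j\sum_{k\ne j}T_{i(j)k}=\frac{\|T-Q\|_1}{2n}.
\]

\emph{Polynomial approximation.}
For every \(\zeta>0\), there is a polynomial \(P\), invariant under row permutations, such that \(|P-G|\le\zeta\) on \(\Delta_{n,m}\) and \(P-G\) is \(\zeta\)-Lipschitz on \(\mathcal K\). To obtain it, extend \(G\) from the union of \(\Delta_{n,m}\) and a small closed neighborhood of \(\mathcal K\) to a continuous function of compact support. Convolve with a narrow Gaussian, truncate the resulting power series, and average over row permutations. This approximates \(G\) uniformly on \(\Delta_{n,m}\) and in \(C^1\) near the compact set \(\mathcal K\), which gives both properties.

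Choose \(\zeta\) with \(2n^3\zeta\le c_0\) and \(b+2\zeta<G(U)\), and put \(p_0=b+\zeta\). Then \(P\le p_0<P(U)\) outside \(\mathcal K\), and in particular on \(\mathcal Z\). If \(TW\in\mathcal K\), then \(W\) and \(QW\) also lie in \(\mathcal K\), and
\[
 P(TW)-P(W)=P(TW)-P(QW)\le-c_0\chi(T)+\zeta\|T-Q\|_1\le0 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem C]
The lower bounds in (i) and (ii) follow from Theorem~A with \(J=\ell\). For the upper bounds, take \(M=\lfloor\ell/4\rfloor\) and \(J=\lfloor M/4\rfloor\) in Lemma~\ref{lem:discount}. Then \((-D_\sigma)^\circ\) satisfies \(O(\ell^{-2})\)-DPI. Its value at \(U\) tends to \(D(U^\times)-D(U)\), which is positive by~\eqref{eq:gini}. Rescaling finishes these two cases.

For the upper bound in (iii), take \(P\) and \(p_0\) from Lemma~\ref{lem:threshold}. After an increasing affine change of both, \(P\) is the mean of a \([0,1]\)-valued statistic of a fixed number \(d\) of samples. A block of \(d\) samples from \(W\) therefore simulates a coin with success probability \(P(W)\). Let \(G_k(W)\) be the probability that \(k\) such coins have success frequency at least \((p_0+P(U))/2\).

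This functional is \((dk,1)\)-estimable, and it is a nondecreasing function of \(P(W)\). Hoeffding's inequality gives \(c_1>0\) such that \(G_k(U)\ge1-e^{-c_1k}\), and \(G_k\le e^{-c_1k}\) wherever \(P\le p_0\). By Lemma~\ref{lem:threshold}, \(G_k\) satisfies \(e^{-c_1k}\)-DPI. Take \(k=\lfloor\ell/(2d)\rfloor\) and \(F=2G_k^\circ\). Since \(U^\times\in\mathcal Z\), we have \(F(U)\ge1\) for large \(\ell\). This \(F\) is \((\ell,4)\)-estimable and satisfies \(4e^{-c_1k}\)-DPI.

For the lower bound in (iii), form an \(n\times(n-1)\) matrix \(A\) from normalized nonzero columns of \(U\) that span its column space, repeating columns if needed. Then \(U=AS\) for a real matrix \(S\) whose entries sum to one. Let \(S_0\) be the uniform distribution of the same shape, and put \(S_t=(1-t)S_0+tS\). There is \(t_0\in(0,1]\) such that \(S_t\ge0\), and hence \(AS_t\in\mathcal Z\), for \(0\le t\le t_0\).

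Let \(F\) be admissible in the definition of \(\eps_U(\ell)\). Theorem~A and \(F\ge-\eps\) give \(|F(AS_t)|=O(\eps\ell^2\log\ell)\) on \([0,t_0]\). This is a polynomial in \(t\) of degree at most \(\ell\). Chebyshev's growth bound gives
\[
 1\le F(U)=F(AS_1)\le(4/t_0)^\ell\,O(\eps\ell^2\log\ell),
\]
so \(\eps\ge e^{-O(\ell)}\).
\end{proof}

\section{Sharp task bounds for approximate peer prediction}\label{sec:peer}

\paragraph{Model.}
We use the model of~\cite{Kong26}. On each of \(\ell\) tasks, Alice and Bob observe a signal pair drawn independently from an unknown \(P\in\Delta_{n,m}\). Each agent chooses one channel on her own alphabet and applies it independently to every task. With channels \(T\) and \(S\), the reports are i.i.d.\ from \(TPS^\top\). Each payment is a function of all the reports.

\paragraph{Incentives and scale.}
A mechanism is \emph{\(\eps\)-truthful} if, for every \(P\) and every channel of the peer, no channel improves an agent's expected payment over truthful reporting by more than \(\eps\). Shrinking all payments would meet this condition trivially, so we fix a scale. A mechanism is \emph{normalized} if each agent's expected payment is zero for independent reports and at least one for some report distribution.

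\begin{theorem}[Optimal task counts]\label{thm:tasks}
Let \(n>m\ge2\), and fix \(B\le\infty\) larger than a constant depending on \(m\). For all sufficiently small \(\eps>0\), the least number of tasks in a normalized, \(\eps\)-truthful mechanism with payments bounded by \(B\) has the following order. The implied constants depend only on \(m\).
\begin{center}
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{@{}lll@{}}
\toprule
Alphabet sizes & \(B<\infty\) & \(B=\infty\)\\
\midrule
\(n=m+1\) & \(1/\bigl(\eps\log^2(1/\eps)\bigr)\) & \(1/\sqrt{\eps\log(1/\eps)}\)\\
\(n\ge m+2\) & \(n/\bigl(\eps\log(1/\eps)\bigr)\) & \(\sqrt{n/\eps}\)\\
\bottomrule
\end{tabular}
\end{center}
\end{theorem}
\begin{proof}
Alice's expected payment is an \((\ell,B)\)-estimable functional \(F\) of the report distribution. Her incentive condition against a truthful Bob is \(\eps\)-DPI. Conversely, \(\eps\)-DPI at \(PS^\top\) gives her incentive condition against any channel \(S\). So her payment can exist only if \(\eps\ge\eps^*_{n,m}(\ell,B)\), and it does exist if \(\eps>\eps^*_{n,m}(\ell,B)\).

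For Bob, we use the determinant construction of~\cite{Kong20}. Let \(U'\) consist of the first \(m\) rows of the report distribution, and pay an unbiased estimator of \(m^{2m}(\det U')^2\). This needs \(2m\) tasks and a payment bound depending only on \(m\). The functional is independence-zero and equals one at \(U_*\). Bob's channel multiplies it by \((\det S)^2\le1\), so he cannot gain by deviating.

It remains to invert Theorem~B. The quantity \(\eps^*_{n,m}(\ell,B)\) is nonincreasing in \(\ell\) and positive, so the least admissible \(\ell\) tends to infinity as \(\eps\to0\). For large \(\ell\), we have \(L\asymp\log\ell\) if \(B\) is finite, and \(L=\ell\) otherwise. The four entries follow.
\end{proof}

\section{Discussion}

Theorem~B determines the dependence of the optimal error on \(\ell\), \(B\) and \(n\) when \(\ell\ge C_mn^2\). We have not determined the dependence on \(m\), or the behavior for smaller \(\ell\). The constants in the constructions are large, and we have made no attempt to optimize them.

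A logarithmic gap remains in Theorem~C(ii). The construction for \(n=m+1\) shows that the lower bound is attained at \(U_*\). We do not know exactly which distributions of nonnegative rank \(n-1\) allow this gain.

Finally, our mechanisms are analyzed against memoryless deviations. The lower bounds carry over to the larger class of joint-task deviations studied by Frongillo~\cite{Fro26}. We leave open whether the same rates can be attained against that class.

\section*{AI methodologies}
An AI system developed the results and wrote this paper. The proofs have not been checked in a proof assistant.

\end{document}
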